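# Optimal Ornstein-Uhlenbeck information particle: The exact speed limit and the feedback that reaches it

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Ornstein-Uhlenbeck information particle (OUIP) propels itself by measuring its velocity and switching the persistence time of an attached noise. Its speed has so far been obtained by simulating one rule, a velocity threshold. We optimize over all feedback rules and find the largest possible speed in closed form. When only the velocity can be measured, we determine the optimal speed up to universal constants for every noise strength and every pair of persistence times, with the exact prefactor in three limits. For the continuously applied threshold rule, we prove the linear and square-root growth laws seen in simulations. We also prove that this rule can be slower than the optimum by an arbitrarily large factor. At parameters for which a speed of 17.58 thermal velocities was reported, an explicit rule with the same measurement interval reaches at least 29.9, and the absolute limit is about 46.5.

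## I. Introduction

Active particles usually move by consuming fuel or by responding to external fields [1]. Measurement and feedback offer another mechanism, because they can rectify fluctuations [2]. Huang, Ding and Xing used it to design an information swimmer that adjusts its friction according to its measured velocity [3].

Hou et al. let the feedback act on the persistence time of an Ornstein-Uhlenbeck (OU) noise instead [4]. Song et al. extended that model to two dimensions and proposed the resulting OUIP as an active agent [5]. Their simulations show a slow and a fast mode of motion, and a net velocity that grows with the noise strength $A$ first as $A$ and then as $A^{1/2}$. They interpret this growth through an effective temperature. That estimate does not vanish when the noise or the feedback is removed, so it cannot fix the speed. Both studies use only a velocity threshold, and neither bounds what another rule could achieve.

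Analytical results exist for related systems. The mean velocity has been calculated for friction-switching swimmers with a prescribed rule [6,7], and a speed bound is known for navigation at constant propulsion speed [8]. Information engines have been optimized for power and velocity [9]. Inference of a hidden variable has been used to improve work extraction [10–12], and we borrow this idea. In the OUIP, however, the feedback changes the dynamics of the hidden propulsion itself, and with it the accuracy of the inference.

Here we ask how fast an OUIP can move. We first solve the problem exactly for unrestricted measurements. We then give matching upper and lower bounds for velocity measurements, and finally analyze the threshold rule. Our tools are standard: the verification method of ergodic control [13] and conditionally Gaussian filtering [14].

## II. Model and methods

We use the dimensionless variables of Ref. [5] and omit the tildes (Appendix A). The velocity $v$ along the particle's orientation and the OU noise $u$ obey

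$$dv=(u-v)\,dt+\sqrt2\,dW,\tag{1}$$

$$du=-b\,u\,dt+b\sqrt{2A}\,dB.\tag{2}$$

Here $W$ and $B$ are independent Wiener processes, and $u(0)=v(0)=0$. The engine selects the rate $b(t)$ from two values $b_i=\beta_i/\tau_{\rm a}$, with $b_1>b_2>0$. We write

$$\tau_i=\frac1{b_i},\quad r=\frac{b_1}{b_2},\quad \sigma^2=Ab_1,\quad k=\sqrt{1+A}-1,\quad \Lambda=\frac{rA}{1+A}.\tag{3}$$

Brackets denote the long-time average of the expectation $E$. Upper bounds refer to its upper limit and lower bounds to its lower limit. By Eq. (1), the net velocity is $V=\langle v\rangle=\langle u\rangle$.

We compare three speeds.

- $V_{\max}$ is the supremum of $V$ over all rules that use the past of $u$ and $v$.
- $V_{\rm vel}$ is the supremum over rules that read $v$ and update $b$ at intervals $\tau_{\rm m}$, with any amount of memory. The value $\tau_{\rm m}=0$ means continuous monitoring.
- $V_{\rm th}$ is the speed of the rule of Refs. [4,5], which selects $b_1$ for $v\le v_0$ and $b_2$ otherwise.

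The upper bounds on $V_{\max}$ and $V_{\rm vel}$ also hold for randomized rules and for any $b(t)\in[b_2,b_1]$.

Equation (1), which is the equation stated in Ref. [5], does not involve the orientation. If Newton's law is imposed in the laboratory frame instead, rotation makes the speed depend on the reduced mass $M$. Appendix A shows that for overdamped rotation and continuous monitoring, both optimal speeds are then divided by exactly $1+M$.

Below, $\phi$ is the standard normal density, $Q(x)=\int_x^\infty\phi$, and

$$R(x)=\frac{Q(x)}{\phi(x)}=\int_0^\infty e^{-xz-z^2/2}\,dz.\tag{4}$$

We use no simulations. Numbers not quoted from Refs. [4,5] are evaluations of the formulas given here.

## III. Results

*The speed limit.* For all $A$, $b_1$ and $b_2$,

$$\boxed{V_{\max}=\frac{(r-1)\sqrt{Ab_1}}{\min_x\left[R(-x)+r^{3/2}R(\sqrt r\,x)\right]}}\tag{5}$$

(Appendix B). The minimizer $x_*$ is unique. The limit is attained by selecting $b_1$ when $u\le a=x_*\sigma$ and $b_2$ otherwise. The optimal threshold therefore acts on the propulsion $u$, and neither memory nor intermediate rates improve on it.

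The optimal particle has two modes, with the exact steady distribution

$$P(u)\propto b_i^{-2}\exp\left[-\frac{u^2-a^2}{2Ab_i}\right],\tag{6}$$

where $i=1$ below $a$ and $i=2$ above it. For $r=100$ we find $x_*\approx1.88$ and $V_{\max}\approx1.47\sigma$, and the particle spends 79% of its time in the traveling mode $u>a$. For large $r$, $V_{\max}\simeq\sigma\sqrt{2\ln r}$.

*Velocity measurements.* An engine that reads only $v$ must infer $u$ through thermal noise. For all $A$, $b_1$, $b_2$ and all $0\le\tau_{\rm m}\le\min(1,\tau_1)$,

$$\boxed{c_-\le\frac{V_{\rm vel}}{(1-1/r)\sqrt{Ab_1\ln(1+\Lambda)}}\le c_+}\tag{7}$$

with universal positive constants (Appendices C and D). The proof gives $c_-=10^{-3}$ and $c_+=3$, which are not optimized.

Equation (7) contains both growth laws. For $r\gg1$ the optimal speed is of order $Ab_1/\sqrt{b_2}$ only up to $A\sim1/r$. It then grows as $\sqrt{A\ln(rA)}$ until $A\sim1$, and as $\sqrt A$ afterwards. To interpret $\Lambda$, write it as $\tau_2/(\tau_1+\sigma^{-2})$. Drawing a new value of $u$ takes a time $\tau_1$, and measuring it takes a time of order $\sigma^{-2}$. Thus $\Lambda$ counts the values that can be tried in the time for which one value can be held.

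We obtain the exact prefactor in three limits. First, uniformly in the other parameters and over the same range of $\tau_{\rm m}$,

$$V_{\rm vel}=[1+o(1)]\sqrt{2Ab_1\ln\Lambda}\qquad(\Lambda\to\infty).\tag{8}$$

At any fixed $A$, velocity measurements therefore approach the absolute limit as $r\to\infty$.

Second, for $\tau_{\rm m}=0$ and all parameters,

$$\frac{V_{\rm w}}r\le V_{\rm vel}\le V_{\rm w},\qquad V_{\rm w}=\sqrt{\frac{2b_1}{\pi}}\,(\sqrt r-1)\left(\sqrt{1+A}-1\right).\tag{9}$$

As $r\to1$, this gives the entire crossover from $A$ to $A^{1/2}$.

Third, at strong noise two readings suffice. Let $v_n=v(n\tau_{\rm m})$, and apply the threshold $a$ to the estimate

$$\bar u_n=\frac{v_n-e^{-\tau_{\rm m}}v_{n-1}}{1-e^{-\tau_{\rm m}}},\qquad \tau_{\rm m}=\frac{\tau_1}{\sqrt A}.\tag{10}$$

At fixed $b_1$ and $b_2$, this rule has $V=V_{\max}[1-O(A^{-1/4})]$ (Appendix B).

*Explicit rules.* The lower bounds in Eqs. (7) and (8) come from repeating a cycle of three stages, whose durations are multiples of $\tau_{\rm m}$.

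1. Refresh $u$ for a time $t_1$ at rate $b_1$.
2. Test it for a time $t_2$ at rate $b_2$.
3. If the readings of this cycle have raised the conditional mean of $u$ above its forecast by more than $x$ standard deviations of that update, keep $b_2$ for a further time $t_3$.

Put $\rho_1=e^{-b_1t_1}$, $\rho_{2,3}=e^{-b_2t_{2,3}}$, $\bar\rho=\rho_2[1-(1-\rho_3)Q(x)]$ and $\nu_0=\sigma^2(1-\rho_1^2)$. Then

$$V\ge\frac{(\tau_2-\tau_1)(1-\rho_1)(1-\rho_3)\,s_0\,\phi(x)}{(1-\rho_1\bar\rho)\,[t_1+t_2+Q(x)t_3]},\qquad s_0=\frac{\rho_2^2\,\nu_0}{\sqrt{\nu_0+Ab_2+2(1+\tau_{\rm m})/t_2}}.\tag{11}$$

For $\tau_{\rm m}=0$, a second rule applies whenever $\delta=(2kr-A)/(k^2r)\ge0$. It gives, for every $x>0$,

$$V_{\rm vel}\ge\frac{(r-1)\,k\sqrt{b_1}}{(r+\delta)/x+(1+\delta)R(-x)}.\tag{12}$$

Table I compares these guarantees with the reported speeds.

**Table I.** Speeds for $b_1=10$. The reported values and Eq. (11) use $\tau_{\rm m}=0.01$. Equation (12) uses $x=1.6$ in the second row and $x=1.8$ in the third.

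| $A$ | $b_2$ | Reported | $(t_1,t_2,t_3,x)$ | Eq. (11) | Eq. (12) | $V_{\max}$ |
|---|---|---|---|---|---|---|
| 1 | 0.01 | $\approx4$ [4] | (0.2, 0.5, 60, 1.7) | 3.2 | – | 6.92 |
| 10 | 0.1 | $\gtrsim7$ [4] | (0.12, 0.08, 6, 1.3) | 7.9 | 9.2 | 14.7 |
| 100 | 0.1 | 17.58 [5] | (0.1, 0.03, 6, 1.5) | 29.9 | 40.2 | 46.5 |

In the first row our guarantee is below the speed of the tuned threshold rule, and the new information is the upper limit. In the last row, continuous velocity monitoring achieves at least 86% of the absolute limit. The value 17.58 was reported for $M=0.2$ and $v_0=15$, a threshold not claimed to be optimal. In the laboratory-frame model with this $M$, an engine that monitors its velocity vector and orientation still achieves at least $40.2/1.2=33.5$.

*The threshold rule.* For Eqs. (1) and (2) with $\tau_{\rm m}=0$, the original rule obeys an exact identity (Appendix E). Let $L_0=\partial_v^2-v\partial_v$, and let $h$ and $q$ be the bounded solutions of $[b(v)-L_0]h=1$ and $[2b(v)-L_0]q=2b(v)^2$. Then $h'>0$, and for every $A$ and $v_0$,

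$$V_{\rm th}=\langle u^2h'(v)\rangle>0.\tag{13}$$

The particle thus moves forward for all parameters. At weak noise,

$$V_{\rm th}=CA+O(A^{3/2}),\qquad C=\int q\,h'\phi\,dv.\tag{14}$$

For $v_0=0$, Eq. (E5) expresses $C$ through gamma functions, and $(b_1,b_2)=(10,0.1)$ gives $C\approx4.27$. For $v_0=0$ and $A\to\infty$, the ratio $V_{\rm th}/\sqrt A$ stays between two positive constants. This proves both exponents observed in Ref. [5], in the limit of continuous monitoring.

Finally, for every threshold,

$$V_{\rm th}\le\sqrt{r(1+rA)}.\tag{15}$$

This ceiling does not depend on $\tau_{\rm a}$, whereas $V_{\rm vel}$ grows as $\tau_{\rm a}^{-1/2}$ by Eq. (7). Hence $V_{\rm vel}/\sup_{v_0}V_{\rm th}\to\infty$ as $\tau_{\rm a}\to0$ at fixed $A$, $\beta_1$ and $\beta_2$. Both engines use the same measurements and the same two bath states.

## IV. Summary and discussion

We have found the exact speed limit of the OUIP and the rule that attains it. With velocity measurements alone, the optimal speed follows the single law (7), whose prefactor is known at large $\Lambda$, at small contrast, and at strong noise with fast sampling. The velocity is a delayed record of the propulsion, and a velocity threshold ignores this delay. The faster rules correct for it by estimating $u$.

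The exact value of $V_{\rm vel}$ at intermediate parameters remains open. Our results on the threshold rule do not cover finite $\tau_{\rm m}$ or the laboratory-frame model. We have also assigned no cost to measurement or memory, so the fastest rule need not be the most efficient one.

## Appendix A: Dimensionless models and rotation

Time is measured in units of $m/\gamma_{\rm t}$, velocity in $\sqrt{k_{\rm B}T/m}$, and $A$ in $k_{\rm B}T/\gamma_{\rm t}$. Here $m$ is the mass, and $\gamma_{\rm t}$ and $\gamma_{\rm r}$ are the translational and rotational frictions. The orientation $\mathbf e=(\cos\theta,\sin\theta)$ obeys $\tau_{\rm r}\ddot\theta=-\dot\theta+\sqrt{2M}\,\eta_\theta$, with an independent unit white noise $\eta_\theta$, rotational relaxation time $\tau_{\rm r}$ and $M=mk_{\rm B}T/(\gamma_{\rm t}\gamma_{\rm r})$ [5].

The laboratory-frame model is $d\mathbf v=(u\mathbf e-\mathbf v)dt+\sqrt2\,d\mathbf W$. Solving it and projecting on $\mathbf e(t)$ gives

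$$E\,v_\parallel(t)=\int_0^te^{-s}\,E\{u(t-s)\cos[\theta(t)-\theta(t-s)]\}\,ds.$$

The expectation factorizes for every rule if $\tau_{\rm r}=0$, because angular increments are then independent of the past. It also factorizes for any $\tau_{\rm r}$ if $u$ is independent of $\theta$. In both cases

$$\langle v_\parallel\rangle=\kappa\langle u\rangle,\qquad \kappa=\int_0^\infty e^{-s-M[s-\tau_{\rm r}(1-e^{-s/\tau_{\rm r}})]}\,ds\ge\frac1{1+M},\tag{A1}$$

with equality at $\tau_{\rm r}=0$.

An engine that monitors $\mathbf v$ and $\theta$ knows the signal $dY=\mathbf e\cdot(d\mathbf v+\mathbf v\,dt)=u\,dt+\sqrt2\,dW$. This is the same signal as $dv+v\,dt$ in Eq. (1). Its remaining data, $\theta$ and the transverse noise, are independent of $(W,B)$ and can only randomize a rule. The optimal $\langle u\rangle$ is therefore unchanged. Rules based on $Y$ or $u$ leave $u$ independent of $\theta$, so their speed is multiplied by $\kappa$.

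## Appendix B: The optimal switching rule

We solve a slightly more general problem, which is needed again in Appendix C. Let $dX=-bX\,dt+\sqrt{2D}\,dB$, with two available pairs $(b_i,D_i)$, and put $\sigma_i^2=D_i/b_i>0$. Define

$$F_1(x)=\frac{\tau_1}{\sigma_1}R\!\left(-\frac x{\sigma_1}\right),\qquad F_2(x)=\frac{\tau_2}{\sigma_2}R\!\left(\frac x{\sigma_2}\right).$$

Since $R'=xR-1$, we have $\sigma_1^2F_1'-xF_1=\tau_1$ and $\sigma_2^2F_2'-xF_2=-\tau_2$. By Eq. (4), all derivatives of $F_1$ are positive and those of $F_2$ alternate in sign. The sum $F_1+F_2$ is strictly convex and diverges at both ends, so it has a unique minimizer $a$. Set

$$U=\frac{\tau_2-\tau_1}{F_1(a)+F_2(a)},\qquad p_1=\tau_1+UF_1,\qquad p_2=\tau_2-UF_2.\tag{B1}$$

With $K_if=D_if'-b_ixf$, these functions satisfy $K_ip_i=U-x$ on the whole line.

The difference $\Delta=p_1-p_2$ has $\Delta(a)=\Delta'(a)=0$ and $\Delta''(a)>0$. Let $p=p_1$ for $x\le a$ and $p=p_2$ for $x>a$. Then $p$ is bounded and continuously differentiable, with $p'>0$. Substitution gives

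$$\begin{aligned}\tau_2K_2\Delta&=(\tau_2-\tau_1)(x-U)-U(\sigma_1^2-\sigma_2^2)F_1',\\ \tau_1K_1\Delta&=(\tau_2-\tau_1)(x-U)+U(\sigma_1^2-\sigma_2^2)F_2'.\end{aligned}$$

Both expressions vanish at $a$ with positive slope. If $\sigma_1\ge\sigma_2$, the first is concave and the second is increasing. If $\sigma_1\le\sigma_2$, the first is increasing and the second is convex. In either case $K_2\Delta\le0$ for $x\le a$, and $K_1\Delta\ge0$ for $x\ge a$.

Now $K_2p=U-x+K_2\Delta$ below $a$, and $K_1p=U-x-K_1\Delta$ above $a$. Therefore

$$Dp'(x)-bx\,p(x)\le U-x\tag{B2}$$

for both pairs, with equality when pair 1 is used below $a$ and pair 2 above. By linearity and $p'>0$, the inequality extends to every $(b,D)$ on or below the segment joining the two pairs.

Apply Itô's formula to an antiderivative of $p$. Since $p$ and $EX^2$ are bounded, $\langle Dp'-bXp\rangle=0$ for every rule. Hence $\langle X\rangle\le U$, with equality for the threshold $a$.

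For Eq. (2), $D=Ab^2$ is convex in $b$ and lies below the segment. Equation (B1) then becomes Eq. (5), and the zero-flux condition $(DP)'=-buP$ gives Eq. (6).

For large $r$, let $x_0=\sqrt{2\ln r}$. In the denominator of Eq. (5), the first term exceeds $r$ for $x\ge x_0$, and the second is at least $[1-o(1)]r/x_0$ for $x\le x_0$. At $x=(1-\epsilon)x_0$ their sum is $[1+o(1)]r/x$. Thus $V_{\max}\simeq\sigma x_0$.

Suppose next that the threshold is applied to an estimate $\bar X$, and that the diffusivity in state $i$ is at least $D_i$. A wrong choice lowers the left side of Eq. (B2) by at most $|K_1p-K_2p|$. This function vanishes at $a$. It has a finite Lipschitz constant $c$, because $p$, $xp'$ and $p''$ are bounded. A wrong choice also implies $|X-a|\le|X-\bar X|$, so

$$\langle X\rangle\ge U-c\,\langle|X-\bar X|\rangle.\tag{B3}$$

For Eq. (2), rescaling $u$ by $\sqrt A$ shows that $c$ is independent of $A$.

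The estimate (10) is a weighted average of $u$ over the preceding interval, plus a Gaussian error of variance $\coth(\tau_{\rm m}/2)$. Equation (2) gives $Eu^2\le r\sigma^2$. During the next interval, the root-mean-square error is thus at most

$$2b_1\tau_{\rm m}\sigma\sqrt r+2b_1\sqrt{A\tau_{\rm m}}+\sqrt{\coth(\tau_{\rm m}/2)}=O(A^{1/4}).$$

Since $V_{\max}\propto\sqrt A$, Eq. (B3) proves the statement after Eq. (10).

## Appendix C: The limits set by velocity measurements

For upper bounds it suffices to treat continuous monitoring, which includes all sampled rules. Observing $v$ is equivalent to observing $dY=u\,dt+\sqrt2\,dW$.

We use the conditionally Gaussian filtering theorem [14]. If $b$ is a bounded functional of the past of $Y$, then $u(t)$ is Gaussian given that past. Its mean $\hat u$ and variance $S$ obey

$$d\hat u=-b\hat u\,dt+\frac S{\sqrt2}\,d\hat W,\qquad \dot S=2Ab^2-2bS-\frac{S^2}2,\tag{C1}$$

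where $d\hat W=(dY-\hat u\,dt)/\sqrt2$ defines a Wiener process. Randomized rules are covered by conditioning on their random numbers.

We have $V=\langle\hat u\rangle$. The sign of $\dot S$ is that of $2kb-S$, so $S\le2kb_1\le\sigma^2$. We also use $k^2\le A^2/(1+A)=A\Lambda/r$.

*Proof of Eq. (9).* For $D_1=D_2=D$, Appendix B gives $a=0$ and $U=\sqrt{2D/\pi}\,(\sqrt{\tau_2}-\sqrt{\tau_1})$. The diffusivity of $\hat u$ is $S^2/4\le k^2b_1^2$, which yields the upper bound.

After a sufficiently long initial period at rate $b_1$, we have $S\ge2kb_2$ forever. Apply Eq. (B3) with $X=\hat u$ and $D=k^2b_2^2$, and let $\bar X$ be the latest value of $\hat u$ on a time grid. Refining the grid yields the lower bound.

*The logarithmic bound.* Fix $\epsilon>0$, and set $w=(1+\epsilon)\sigma^2-S$ and $y=\hat u/\sqrt w$. Equation (C1) becomes

$$dy=-(\lambda+D)\,y\,dt+\sqrt{2D}\,d\hat W,\qquad D=\frac{S^2}{4w},\qquad\lambda=\frac{b\,[(1+\epsilon)\sigma^2-Ab]}w.$$

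Since $\epsilon\sigma^2\le w\le(1+\epsilon)\sigma^2$, every rule satisfies

$$D\le\frac{b_2\Lambda}\epsilon,\qquad\lambda\ge\frac{b_2\,\epsilon}{1+\epsilon}.\tag{C2}$$

Let $J(y)=e^{y^2/2}\int_0^ye^{-z^2/2}dz$, so that $J'-yJ=1$. The mean of $z$ on $[0,|y|]$ under the decreasing weight $e^{-z^2/2}$ is at most $|y|/2$. This gives $yJ(y)\ge2(e^{y^2/2}-1)$.

Let $J_N$ equal $J$ on $[-N,N]$, continued by constants outside. Then $J_N'-yJ_N\le1$, and Itô's formula for an antiderivative of $J_N$ gives $\langle\lambda yJ_N\rangle\le\langle D\rangle$. With $y_N=\min(|y|,N)$, Eq. (C2) implies

$$\langle e^{y_N^2/2}\rangle\le1+\frac{1+\epsilon}{2\epsilon^2}\Lambda.$$

Jensen's inequality now bounds $\langle y_N\rangle$. The remainder $\langle|y|-y_N\rangle$ is at most $\sup_tEy^2/N$, which vanishes as $N\to\infty$. Since $|\hat u|\le\sigma\sqrt{1+\epsilon}\,|y|$,

$$V_{\rm vel}^2\le2(1+\epsilon)\,\sigma^2\ln\left[1+\frac{1+\epsilon}{2\epsilon^2}\Lambda\right].\tag{C3}$$

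The choice $\epsilon=1/\ln\Lambda$ proves the upper bound in Eq. (8). The choice $\epsilon=1$ gives $V_{\rm vel}\le2\sigma\sqrt{\ln(1+\Lambda)}$, and hence $c_+=3$ for $r\ge3$.

For $r<3$ we have $\Lambda<3$, so $\Lambda\le(3/\ln4)\ln(1+\Lambda)$. Then $V_{\rm w}\le\sqrt{2/\pi}\,(1-r^{-1/2})\sigma\sqrt\Lambda$ gives $c_+=3$ as well.

## Appendix D: The speed of the explicit rules

*Proof of Eq. (11).* Condition on all readings up to the start of a cycle. At that time $u$ is Gaussian, with some mean $\hat u_0$. The rates in stages 1 and 2 are prescribed, so $u$ and the new readings are jointly Gaussian. The conditional mean after stage 2 is therefore

$$\hat u_2=\rho_1\rho_2\hat u_0+s\xi.$$

Here $s$ is known at the start of the cycle, and $\xi$ is a standard normal variable independent of the earlier readings. Stage 3 takes place when $\xi>x$.

We first show that $s\ge s_0$. Under the same conditioning, the variance $\nu$ of $u$ after stage 1 is at least $\nu_0$. During stage 2 the variance of $u$ is at most $\nu+Ab_2$, and its covariance with the final value $u_2$ is at least $\rho_2^2\nu$. The readings of stage 2 determine

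$$Z=\sum_n(v_{n+1}-e^{-\tau_{\rm m}}v_n)=\int\omega(t)\,(u\,dt+\sqrt2\,dW),$$

where $0<\omega\le1$ and $\Omega=\int\omega\,dt=t_2(1-e^{-\tau_{\rm m}})/\tau_{\rm m}\ge t_2/(1+\tau_{\rm m})$. For $\tau_{\rm m}=0$ take $\omega=1$. By the Cauchy-Schwarz inequality,

$$s\ge\frac{{\rm Cov}(u_2,Z)}{\sqrt{{\rm Var}\,Z}}\ge\frac{\rho_2^2\,\nu\,\Omega}{\sqrt{(\nu+Ab_2)\Omega^2+2\Omega}}\ge s_0.$$

The last step holds because the preceding expression increases with $\nu$ and $\Omega$.

To account for the propulsion carried into later cycles, define $\ell$ by

$$\tau_2-\ell=\frac{(\tau_2-\tau_1)(1-\rho_1)}{1-\rho_1\bar\rho}.$$

The mean of $u$ decays exponentially in each stage. The conditional expectation of $\int_{\rm cycle}u\,dt+\ell u_{\rm end}$ is therefore

$$\begin{aligned}&\hat u_0[\tau_1(1-\rho_1)+\rho_1\tau_2(1-\rho_2)]+E\{\hat u_2\,[\ell+(1-\rho_3)(\tau_2-\ell)\mathbf 1_{\xi>x}]\}\\&\qquad=\ell\hat u_0+(1-\rho_3)(\tau_2-\ell)\,s\,\phi(x).\end{aligned}$$

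When cycles are summed, the terms $\ell u_{\rm end}$ and $\ell\hat u_0$ cancel in expectation, apart from bounded end terms. The cycle lengths are independent and bounded, with mean $t_1+t_2+Q(x)t_3$. Dividing by this mean proves Eq. (11).

*Lower bound in Eq. (7).* Let $t_*=\tau_2\min(1,1/\Lambda)$. Then $t_*\ge\tau_1\ge\tau_{\rm m}$ and $\sigma^2t_*\ge\min(1,\Lambda)$. Choose multiples of $\tau_{\rm m}$ with

$$t_1\in[\tau_1,2\tau_1],\qquad t_2\in[t_*/2,t_*],\qquad t_3\in[\tau_2,2\tau_2],$$

and choose $x\ge0$ with $Q(x)=b_2t_*/2$. These choices give $b_2(t_1+t_2+Qt_3)\le8Q$, $(1-\rho_1)(1-\rho_3)\ge(1-e^{-1})^2$, and

$$s_0\ge e^{-2}(1-e^{-2})\,\sigma\sqrt{\min(1,\Lambda)/10}.$$

With $\eta=\phi/Q$, Eq. (11) yields

$$V\ge1.8\times10^{-3}\,(1-1/r)\,\sigma\sqrt{\min(1,\Lambda)}\;\eta(x).$$

The function $\eta$ is increasing, with $\eta(x)\ge x$ and $\eta(0)^2=2/\pi$. For $\Lambda\ge1$ it follows that $\ln\Lambda=\int_0^x\eta\le\eta(x)^2$. For every $\Lambda$ we thus have $\ln(1+\Lambda)\le2.1\min(1,\Lambda)\,\eta(x)^2$, which gives $c_-=10^{-3}$.

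*Lower bound in Eq. (8).* Let $L=\ln\Lambda$ be large. Choose $t_1,t_2\in[Lt_*,2Lt_*]$, $t_3\in[\tau_2/L,2\tau_2/L]$ and $Q(x)=L^3/\Lambda$.

As $\Lambda\to\infty$, we have $\rho_1\to0$, $\rho_2\to1$, $r\ge\Lambda$ and $\sigma^2t_2\ge L$. Hence $s_0/\sigma\to1$. Moreover, $(t_1+t_2)/(Qt_3)\le4/L$ and $(1-\rho_3)/(b_2t_3)\to1$. Equation (11) gives $V\ge[1-o(1)]\sigma\eta(x)$, and $\eta(x)\simeq\sqrt{2\ln\Lambda}$. All errors are bounded in terms of $\Lambda$ alone.

*Proof of Eq. (12).* This rule sometimes discards the increments $dY$. Let $\hat u$ and $S$ refer to the retained data. While data are discarded, $d\hat u=-b\hat u\,dt$ and $\dot S=2b(Ab-S)$.

Put $\hat\sigma=k\sqrt{b_1}$, so that $\hat\sigma^2=\sigma^2-2kb_1$. Begin by running at rate $b_1$ without data until $S=2kb_1$, and then with data until $\hat u=x\hat\sigma$. From this state repeat the following cycle, described to first order in a small time $t_0$.

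1. Run at rate $b_2$ without data for a time $t_0$. This lowers $S$ by $2b_2t_0\delta\hat\sigma^2$.
2. Run at rate $b_1$ without data until $S=2kb_1$ again. This takes a time $\delta t_0/r$. The estimate $\hat u$ has now fallen by $x\hat\sigma(1+\delta)b_2t_0$.
3. Run at rate $b_1$ with data until $\hat u=x\hat\sigma$ again.

In step 3, $S$ is constant and $\hat u$ is an OU process with rate $b_1$ and stationary variance $\hat\sigma^2$. Its mean passage time from $x'\hat\sigma$ up to $x\hat\sigma$ is $\tau_1\int_{x'}^xR(-z)\,dz$. Step 3 therefore lasts $x(1+\delta)R(-x)t_0/r$ on average.

Each cycle restores $(\hat u,S)$ exactly, so $E\int b\hat u\,dt=0$ over a cycle. Hence

$$E\int\hat u\,dt=E\int(1-b/b_1)\,\hat u\,dt=(1-1/r)\,x\hat\sigma t_0+O(t_0^2).$$

Dividing by the mean cycle length and letting $t_0\to0$ proves Eq. (12).

## Appendix E: The dynamics of the threshold rule

Take $\tau_{\rm m}=0$ and $b=b(v)$. Steady-state averages satisfy $\langle\mathcal Lf\rangle=0$, where

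$$\mathcal L=L_0+u\partial_v-bu\partial_u+Ab^2\partial_u^2.$$

The choices $f=u,u^2,u^4$ give $\langle bu\rangle=0$, $\langle bu^2\rangle=A\langle b^2\rangle$ and $\langle bu^4\rangle=3A\langle b^2u^2\rangle$. Hence

$$Ab_2/r\le\langle u^2\rangle\le rAb_1,\qquad\langle u^4\rangle=O(A^2).\tag{E1}$$

Functions of $v$ alone give

$$\langle uf(v)\rangle=\langle vf(v)-f'(v)\rangle.\tag{E2}$$

This shows that the velocity density $P(v)$ has an integrable derivative and is continuous. Equation (E2) therefore also applies to functions with jumps.

*Proof of Eq. (13).* For $\lambda>0$ define

$$\chi_\lambda(v)=\frac{\int_0^\infty z^{\lambda-1}e^{-vz-z^2/2}dz}{\int_0^\infty z^{\lambda-1}e^{-z^2/2}dz},\qquad\mu_\lambda=\sqrt2\,\frac{\Gamma((\lambda+1)/2)}{\Gamma(\lambda/2)}.$$

Then $L_0\chi_\lambda=\lambda\chi_\lambda$ and $\chi_\lambda'=-\mu_\lambda\chi_{\lambda+1}<0$. We have $h=\tau_1+\alpha_1\chi_{b_1}(-v)$ below $v_0$ and $h=\tau_2-\alpha_2\chi_{b_2}(v)$ above it.

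Continuity of $h'$ forces $\alpha_1$ and $\alpha_2$ to have the same sign, and continuity of $h$ makes this sign positive. So $h'>0$. The relation $\mathcal L(uh)=-u+u^2h'$ now gives Eq. (13).

*Proof of Eq. (15).* From $\langle bu\rangle=0$ and Eq. (E2),

$$-\frac{V_{\rm th}}{r-1}=\langle u\mathbf 1_{v\le v_0}\rangle=\langle v\mathbf 1_{v\le v_0}\rangle+P(v_0).\tag{E3}$$

Next, $\langle\mathcal L(uv)\rangle=0$ gives $\langle u^2\rangle=\langle(1+b)uv\rangle$. Equation (E2) with $f=(1+b)v$ turns this into

$$\langle u^2\rangle+1+\langle b\rangle=(1+b_2)\langle v^2\rangle+(b_1-b_2)\left[\langle v^2\mathbf 1_{v\le v_0}\rangle+v_0P(v_0)\right].\tag{E4}$$

The square bracket is clearly nonnegative for $v_0\ge0$. For $v_0<0$, Eqs. (13) and (E3) give $P(v_0)\le\langle|v|\mathbf 1_{v\le v_0}\rangle$, so it is nonnegative there too. Thus

$$V_{\rm th}^2\le\langle v^2\rangle\le\frac{rAb_1+1+b_1}{1+b_2}\le r(1+rA).$$

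*Weak noise.* Let $g$ be the bounded solution of $(2b-L_0)g=h'$. Integrating $(\phi g')'=\phi\,(2bg-h')$ from $\pm\infty$ shows that $g'$ is bounded. Then $\langle\mathcal L(u^2g)\rangle=0$ and Eq. (13) give

$$V_{\rm th}=2A\langle b^2g\rangle+\langle u^3g'\rangle.$$

The last term is $O(A^{3/2})$ by Eq. (E1).

Following Stein [15], let $f$ be the bounded solution of $f'-vf=b^2g-\int b^2g\phi$. Equation (E2) gives $\langle b^2g\rangle-\int b^2g\phi=-\langle uf\rangle=O(A^{1/2})$. Since $L_0$ is symmetric with weight $\phi$, we have $2\int b^2g\phi=\int qh'\phi$. This proves Eq. (14).

For $v_0=0$, matching at the origin gives, on the side where $b=b_i$,

$$h'=H\chi_{b_i+1}(|v|),\qquad q=b_i+(-1)^i\frac G{\mu_{2b_i}}\chi_{2b_i}(|v|),$$

with $H=(\tau_2-\tau_1)/(\mu_{b_1}^{-1}+\mu_{b_2}^{-1})$ and $G=(b_1-b_2)/(\mu_{2b_1}^{-1}+\mu_{2b_2}^{-1})$. Green's identity gives

$$\int_0^\infty\chi_\lambda\chi_{\lambda'}\phi\,dv=\phi(0)\,\frac{\mu_\lambda-\mu_{\lambda'}}{\lambda-\lambda'},$$

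where $\chi_0=1$ and $\mu_0=0$. Therefore

$$C=\frac H{\sqrt{2\pi}}\sum_{i=1}^2\left[\frac{b_i\,\mu_{b_i+1}}{b_i+1}+(-1)^i\frac G{\mu_{2b_i}}\,\frac{\mu_{2b_i}-\mu_{b_i+1}}{b_i-1}\right],\tag{E5}$$

with the limit understood at $b_i=1$.

*Strong noise.* Let $v_0=0$ and $A\to\infty$ at fixed rates. Equation (5) gives $V_{\rm th}=O(\sqrt A)$. For the lower bound, rewrite Eq. (E3) as

$$\frac{r+1}{r-1}V_{\rm th}=\langle|v|\rangle-2P(0).\tag{E6}$$

Equations (E1) and (E4) give $\langle v^2\rangle\ge Ab_2/[r(1+b_1)]$. Also $\langle v^4\rangle=O(A^2)$, because $v$ is an exponential average of $u$ plus a standard normal variable. By Hölder's inequality, $\langle|v|\rangle\ge\langle v^2\rangle^{3/2}\langle v^4\rangle^{-1/2}$, which is at least a positive constant times $\sqrt A$.

Finally, take $f=(1-v)\mathbf 1_{0<v<1}$ in Eq. (E2). Together with Eq. (13), this gives

$$P(0)\le2+\langle|u|\mathbf 1_{0<v<1}\rangle\le2+\left(\frac{V_{\rm th}}{\min_{[0,1]}h'}\right)^{1/2}=O(A^{1/4}).$$

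Equation (E6) then bounds $V_{\rm th}/\sqrt A$ away from zero.
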